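# Error mitigation increases the quantum volume itself, by an unbounded factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero-noise extrapolation raises the *effective* quantum volume of a device. It improves an estimate of the heavy output probability but returns no additional heavy bitstrings. We give a mitigation technique, flagged folding, that returns the bitstrings. For any $m$-qubit circuit with $\xi$ expected Pauli faults, and sufficiently weak noise, it samples from nearly the noiseless distribution using about $e^{\xi}$ shots per sample and $2m+O(\log m)$ qubits. It needs only an upper bound on the error rate, and all operations it adds may be noisy. With two-qubit error rate $\epsilon$ and $N$ shots, it reaches quantum volume $(1-o(1))\sqrt{2\ln N/\epsilon}$. Asymptotically this is at least $\sqrt{\log_3N}$ times the unmitigated volume. It is also at least $\sqrt2$ times the effective volume attainable by gate folding with any extrapolation, or by probabilistic error cancellation. A variant with only $O(\log\log N)$ extra qubits gains a factor of order $(\ln N)^{1/4}$. The results are theorems in the limit $\epsilon\to0$, $N\to\infty$, with $\ln N\le\epsilon^{-1/12}$.

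---

**Introduction.** A quantum volume circuit $C$ of width $m$ has $m$ layers. Each layer pairs the qubits at random and applies a Haar-random two-qubit gate to every pair [1]. A bitstring is *heavy* if its ideal probability $p(z)=|\langle z|C|0\rangle|^2$ exceeds the median. A device passes at width $m$ if, over at least 100 circuits, the observed fraction of heavy bitstrings satisfies

$$\hat h>2/3+2\sigma, \tag{1}$$

where $\sigma$ is its standard deviation. We call the largest passing width the quantum volume.

LaRose, Mari, Russo, Strano and Zeng [2] replaced $\hat h$ by a zero-noise estimate, obtained by gate folding and five-point Richardson extrapolation [3, 4]. At a fixed number of shots this added one or two qubits on three devices. Pelofske *et al.* [5] later exceeded the vendor-measured volume on four more. Both works call the result an effective volume, because the noiseless state exists only as a signed combination of noisy states and cannot be sampled.

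Here we prove that folded circuits can prepare that state physically. Doing so takes asymptotically fewer shots than extrapolation needs to detect any signal at all.

**Method.** We consider an all-to-all connected device with arbitrary one- and two-qubit gates, mid-circuit measurement, reset and feed-forward. Every *location* (gate, idle step, preparation or measurement) fails independently with probability at most $\epsilon$. A fault applies a non-identity Pauli operator to the qubits involved, or flips a measurement outcome. The fault distribution is unknown and may depend on the operation and its qubits. Randomized compiling is the usual way to obtain noise of this form [6].

Let $C$ be any circuit of depth $d$ on $m$ qubits. Let $\xi$ be the expected number of faults in its gates and idle steps, so that $\xi\le L:=\epsilon md$. We cut $C$ into $K$ consecutive segments whose depths differ by at most one, and we fix a power of two $T$. Throughout, $\log$ has base two.

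*Flagged folding* keeps the data in a memory register $M$ and runs the gates of $C$ on a work register $W$. Each segment $U$ is executed as follows.

1. Prepare a control register in $|+_T\rangle=T^{-1/2}\sum_{t=1}^T|t\rangle$. Prepare $W$ in a random *dummy state* $|\phi\rangle$ (Appendix A).
2. Apply to $W$ the $2T-1$ *passes* $U,U^\dagger,U,\dots,U^\dagger,U$. Just before and just after the $s$-th forward pass, swap $M$ and $W$ if the control equals $s$.
3. Test whether $W$ is still in $|\phi\rangle$, and raise a *flag* if it is not. Measure the control in the Hadamard basis.
4. Continue if the flag is raised **or** the control is found in $|+_T\rangle$. Otherwise discard the shot.

During each pass, parity checks protect $M$ and the control against one idle fault (Appendix A).

The acceptance rule can be understood as follows. In each branch $t$ the data receives one forward pass, and the dummy receives the other passes, which multiply to the identity. A raised flag shows that a fault struck the dummy. If there was only one fault, the data is therefore intact. A fault that strikes the data instead singles out one branch, which passes the control test with probability about $1/T$. So although the protocol suffers about $2T$ times as many gate faults as the bare circuit, it discards shots only at the bare fault rate.

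*In-place folding* has no second register and applies all $2T-1$ passes to the data. Its control holds a uniform superposition of $b\in\{0,1\}^a$, with $a=2\log T$. The first half of $b$ encodes a number $t(b)\in\{1,\dots,T\}$. For each segment, draw independent uniform Pauli strings $P_0,\dots,P_a,Q_0,\dots,Q_a$, and set

$$P(b)=P_0P_1^{b_1}\cdots P_a^{b_a},\qquad Q(b)=Q_0Q_1^{b_1}\cdots Q_a^{b_a}.$$

In branch $b$, apply $P(b)$ at the start and $P(b)^\dagger$ just before forward pass $t(b)$. Apply $Q(b)$ just after that pass and $Q(b)^\dagger$ at the end. Continue only if the control is found in its initial state.

**Results.** Our first result holds for every circuit. All implied constants are absolute.

**Theorem 1.** *There is a constant $c_0$ with the following property. Suppose that $L\ge1$ and*

$$T\ge c_0L,\qquad T^2\log^2m\le m,\qquad \epsilon mT^5\log^2m\le1, \tag{2}$$

*and take $K=\lceil T^3L\rceil$. For either protocol, a shot has $O(Tmd)$ locations. The accepted bitstrings have distribution $(1-\eta)p+\eta p'$, where $p'$ is some distribution and $\eta=O(L/T)$. Moreover:*

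*(a) Flagged folding uses $2m+O(\log m)$ qubits and accepts with probability at least $e^{-\xi-O(L/T)}$.*

*(b) In-place folding uses $m+O(\log T)$ qubits and accepts with probability at least $e^{-O(TL)}$.*

The proof is in Appendix B. To leading order, $e^{-\xi}$ is the probability that the bare circuit has no fault. Flagged folding thus matches an imaginary detector that identifies the faulty runs of the bare circuit at no cost.

To compare volumes we fix a *reference device*. Each two-qubit gate is followed, with probability exactly $\epsilon$, by a uniformly random non-identity Pauli on its two qubits. Other locations have arbitrary Pauli noise of rate at most $\epsilon$. We test even widths only, so that $\xi=\epsilon m^2/2$ and $L=\epsilon m^2$.

In an *insertion test*, each shot runs a quantum volume circuit in which individual gates may be folded, $G\to G(G^\dagger G)^j$, and Paulis may be inserted between the resulting gates. These choices are independent of the Haar-random gates and of the outcomes. The classical post-processing is arbitrary and may use full knowledge of the circuits. This class contains the protocol of [2] with any scale factors and any fit, as well as probabilistic error cancellation [3].

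Such a test could report success without reading its data. We therefore call it *informative* if it passes with probability at least $2/3$ on the device, and at most $1/3$ when its outcomes are replaced by uniformly random bits.

**Theorem 2.** *Let $\epsilon\to0$ and $N\to\infty$ with $\ln N\le\epsilon^{-1/12}$. On the reference device:*

*(i) Unmitigated circuits have mean heavy output probability above $2/3$ only if $m\le(1+o(1))\sqrt{\ln9/\epsilon}$. The Richardson estimate with scale factors $1,3,5,7,9$ has mean above $2/3$ only if $m\le2.63/\sqrt\epsilon$.*

*(ii) An informative insertion test with $N$ shots exists only if $m\le(1+o(1))\sqrt{\ln N/\epsilon}$.*

*(iii) With at most $N$ shots, counting discarded ones, flagged folding produces bitstrings that satisfy (1) with probability $1-o(1)$ at a width*

$$m=(1-o(1))\sqrt{2\ln N/\epsilon}.$$

*For every circuit, the accepted bitstrings are within $o(1)$ of $p$ in total variation.*

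*(iv) With the same budget and $O(\log\log N)$ extra qubits, in-place folding produces bitstrings that satisfy (1) with probability $1-o(1)$ at a width $m=\Theta((\ln N)^{1/4}/\sqrt\epsilon)$.*

The proof is in Appendices C and D. Dividing (iii) by (i) and by (ii) gives the factors $\sqrt{\log_3N}$ and $\sqrt2$. Our shots are larger than unmitigated shots by a factor $O(T)=N^{o(1)}$. The same asymptotics therefore hold if each shot is charged in proportion to its number of locations.

**Discussion.** The closest earlier protocol is the gate-based error filtration of Lee, Hann, Puri, Girvin and Jiang [7], which builds on [8]; see also [9]. We take from it the arrangement of control, memory and work registers, and the $1/T$ suppression of errors. Placing data in a superposition of $T$ slots is also the idea of the W-state code [10].

The protocol of [7] uses only forward calls and discards the work register. For a call with error $\delta$, its general acceptance guarantee is $1-T\delta+O(\delta^2)$. A guarantee independent of $T$ is obtained there only under special conditions, such as biased noise. Since $T$ must be of order $\xi$, the general guarantee corresponds to $e^{O(\xi^2)}$ shots for a whole circuit. Inverse passes and the flag reduce this to $e^{\xi}$ for all Pauli noise. In-place folding keeps an exponent quadratic in $L$ but removes the second register.

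Our parity checks and Pauli sandwiches are coherent Pauli checks [11, 12]. Valid checks of this kind become scarce as non-Clifford gates are added [13]. We avoid that problem by checking only blocks that equal the identity. Error detection with the Iceberg code has been used to pass a logical quantum volume test at width eight [14]. Optimal purification of a single unknown unitary from many noisy calls is studied in [15].

The overhead $e^{2\xi}$ behind Theorem 2(ii) is expected from [16, 17] and is used as a benchmarking estimate in [18]; see also [19]. We prove it for the quantum volume ensemble to make the comparison rigorous. Flagged folding escapes it by adding qubits and measuring them during the computation.

Our results have several limits.

- They are asymptotic, and we report no experiment or simulation. Conditions (2) require error rates far below those of the devices in [2, 5].
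- They assume independent Pauli faults and all-to-all connectivity.
- They concern circuits whose gates run unencoded. Full fault tolerance [20] removes the exponential cost altogether, and we claim no advantage over it.
- We do not prove that either acceptance rate is optimal among all protocols.

**Conclusion.** Error mitigation can increase quantum volume as measured by actual bitstrings, and the gain grows without bound with the shot budget. Because the output is a physical state, the gain is available to sampling algorithms as well as to expectation values. It remains open whether a cost $e^{O(\xi)}$ can be reached with unencoded gates and only a few extra qubits.

## Appendix A: Auxiliary circuits

Idle qubits are noisy, so the added circuits must be shallow. We show that each pass requires only $O(\log^2m)$ additional layers.

*Controlled Pauli strings.* Rotate each factor of the string to $Z$ and collect the parity on one of its qubits with a binary tree of CNOTs. Apply a controlled-$Z$, then undo the tree and the rotations. This has depth $O(\log m)$ and needs no ancilla.

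Conditions such as $t=s$, or $b_i=1$ and $t(b)=s$, are computed and uncomputed with $O(\log T)$ gates and scratch qubits. Hence each controlled $P(b)$ or $Q(b)$ has depth $O(\log^2m)$. Its inverse is applied by reversing the order of the factors.

*Controlled swaps.* We have

$$\mathrm{SWAP}=e^{i\pi/4}\,e^{-i\pi XX/4}\,e^{-i\pi YY/4}\,e^{-i\pi ZZ/4}.$$

Let $Q$ be a Pauli that anticommutes with $P$. The sequence controlled-$Q$, $e^{i\theta P/2}$, controlled-$Q$, $e^{-i\theta P/2}$ implements controlled-$e^{-i\theta P}$. When all $m$ pairs are treated in parallel, their controlled-$Q$ gates merge into one controlled string. A controlled register swap thus consists of six controlled strings, six layers of two-qubit gates and a phase on the control.

*Waiting qubits.* Number the $n=m+\log T$ qubits of $M$ and the control by $1,\dots,n$ in binary. For each binary digit, form the product of $X$ over the qubits whose number has that digit equal to one, and likewise the product of $Z$. Give each of these $O(\log m)$ strings an ancilla in $|+\rangle$.

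Apply the controlled strings before the pass, apply them in reverse order after it, and measure the ancillas in the Hadamard basis. If a Pauli $E$ acts on the waiting qubits in between, the net operation on them is $E$. The outcomes list exactly the strings that anticommute with $E$. For a single-qubit $E$ this gives its position and type, and we undo it.

*Dummy states.* Partition $W$ into blocks of between $2\log T$ and $4\log T$ qubits. Let $|\phi\rangle$ be a product of independent uniformly random stabilizer states on the blocks. A stabilizer state on $k$ qubits can be prepared with $O(k^2)$ gates [21]. The test in step 3 inverts this preparation and measures every qubit.

For every traceless unitary $E$,

$$\mathbb E_\phi|\langle\phi|E|\phi\rangle|^2\le T^{-2}. \tag{A1}$$

To see this, write $E=\sum_{P\ne I}c_PP$ with $\sum|c_P|^2=1$. The distribution of $\phi$ is Pauli invariant, so cross terms average to zero. A string $P\neq I$ acts nontrivially on some block, of size $k\ge2\log T$. Its restriction stabilizes that block, up to sign, with probability $1/(2^k+1)$. Otherwise $\langle\phi|P|\phi\rangle=0$. This proves (A1).

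## Appendix B: Proof of Theorem 1

### 1. Rare events

By (2), $K\le2T^3\epsilon md\le d$. Every segment therefore has depth $\ell\le2d/K$, and

$$\epsilon m\ell\le2T^{-3}.$$

Let $\delta_k\le2T^{-3}$ be the expected number of faults in one forward pass of segment $k$. Then $\sum_k\delta_k=\xi$.

Call a location *main* if it belongs to a pass or, in flagged folding, is an idle step of a protected waiting qubit during a pass. Call all other locations *auxiliary*. We assign the initial preparation and final readout to the first and last segments as auxiliary locations, treating a readout fault as a bit flip before an ideal measurement.

A segment has at most $6Tm\ell$ main locations. Its expected number of main faults is therefore

$$\nu\le12T^{-2}.$$

By Appendix A it has $O(Tm\log^2m+T\ell\log m)$ auxiliary locations, where the second term counts ancillas idling during passes. By (2), the probability of any auxiliary fault is $O(T^{-4})$. Summing these counts over segments gives $O(Tmd)$ locations per shot.

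Call a segment's execution *irregular* if it has an auxiliary fault or at least two main faults. This has probability

$$r\le O(T^{-4})+\nu^2/2=O(T^{-4}).$$

We will write the accepted, unnormalized action of segment $k$ on the data as

$$\Lambda_k(\rho)=g_k\,U\rho U^\dagger+\mathcal B_k(\rho), \tag{B1}$$

where $\mathcal B_k$ is completely positive and $\operatorname{tr}\mathcal B_k(\rho)\le\beta$ for every state $\rho$. All irregular executions are placed in $\mathcal B_k$. They contribute at most $r$ to $\beta$.

### 2. One segment of flagged folding

In branch $t$ the dummy receives $t-1$ pairs $(U,U^\dagger)$ followed by $T-t$ pairs $(U^\dagger,U)$. If there is no fault, every branch ends with $U$ applied to the data and the dummy in $|\phi\rangle$. The control is then in $|+_T\rangle$ and the segment is accepted. The same holds after a single waiting fault, which is corrected.

The remaining regular case is a single fault in a pass. Let $J$ be the set of branches in which that pass acts on the dummy. For an inverse pass, $J$ contains all branches. For forward pass $s$, it contains all branches except $s$.

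For $t\in J$, the data receives $U$ and the dummy receives a unitary $E_t$. Since the dummy's ideal gates multiply to the identity, $E_t$ is conjugate to the Pauli fault and hence traceless. Put $\alpha_t=\langle\phi|E_t|\phi\rangle$. By (A1),

$$\mathbb E|\alpha_t|^2\le T^{-2}.$$

In the exceptional branch $s$, if there is one, the data receives some unitary $\tilde U$ and the dummy returns exactly to $|\phi\rangle$.

*Flag raised.* Only branches in $J$ contribute. For every outcome of the dummy and control measurements, the Kraus operator on the data is thus a scalar multiple of $U$. We place these terms in the first part of (B1).

The probability that the flag is not raised is

$$\frac{T-|J|}{T}+\frac1T\sum_{t\in J}|\alpha_t|^2 .$$

This does not depend on the data. Its mean is at most $T^{-1}+T^{-2}$ for a forward pass and at most $T^{-2}$ for an inverse pass. The fault probabilities of the forward passes sum to $T\delta_k$, and those of all passes sum to at most $\nu$. Therefore

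$$g_k\ge1-r-T\delta_k\cdot T^{-1}-\nu T^{-2}=1-\delta_k-O(T^{-4}). \tag{B2}$$

*Flag not raised.* The accepted Kraus operator is

$$A=\frac1T\Big(\tilde U+\sum_{t\in J}\alpha_tU\Big),$$

with $\tilde U$ absent for an inverse pass. By Cauchy–Schwarz,

$$\mathbb E\|A\|^2\le\frac2{T^2}\Big(1+T\sum_{t\in J}\mathbb E|\alpha_t|^2\Big)\le\frac4{T^2}.$$

We place these terms in $\mathcal B_k$ and obtain $\beta\le r+4\nu T^{-2}=O(T^{-4})$.

### 3. One segment of in-place folding

Let $V_b$ be the unitary applied to the data in branch $b$. In the absence of auxiliary faults, the accepted Kraus operator is

$$A=T^{-2}\sum_bV_b.$$

With no fault, every $V_b$ equals $U$. Taking only this case for the first part of (B1) gives

$$g_k\ge1-r-\nu=1-O(T^{-2}). \tag{B3}$$

Now fix a single fault in a pass. If it lies in forward pass $t(b)$, then $V_b=\tilde U$. This happens for at most $T$ of the $T^2$ branches. In every other branch, $V_b$ has one of the forms

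$$U\,P(b)^\dagger E\,P(b)\qquad\text{or}\qquad Q(b)^\dagger E\,Q(b)\,U.$$

Here $E$ is a traceless unitary that does not depend on the random strings. The Pauli twirl of $E$ vanishes, so $\mathbb EV_b=0$ in these branches.

Modulo phases, $P(b)$ and $Q(b)$ are independent uniformly random affine functions of $b$ over $\mathbb F_2$. Hence $V_b$ and $V_{b'}$ are independent for $b\ne b'$. The sum for $\mathbb EA^\dagger A$ has $T^2$ diagonal terms and at most $T(T-1)$ nonzero off-diagonal terms, each equal to $T^{-4}I$. Thus

$$\mathbb EA^\dagger A\le2T^{-2}I,$$

and $\beta\le r+2\nu T^{-2}=O(T^{-4})$.

### 4. Composition

Different segments use fresh randomness and have independent faults, so their maps (B1) compose. With $G=\prod_kg_k$, the accepted output is

$$G\,C|0\rangle\langle0|C^\dagger+B,\qquad B\ge0,\qquad \operatorname{tr}B\le\prod_k(g_k+\beta)-G.$$

For large enough $c_0$, every $g_k\ge1/2$. Since $K\le2T^3L$,

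$$\eta\le\frac{\operatorname{tr}B}{G}\le(1+2\beta)^K-1=O(L/T).$$

The acceptance probability is at least $G$. For flagged folding, (B2) and $\delta_k^2\le4T^{-6}$ give $\ln G\ge-\xi-O(L/T)$. For in-place folding, (B3) gives $\ln G\ge-O(TL)$. ∎

## Appendix C: Second moment of noisy quantum volume circuits

Let $q$ be the output distribution of one shot of an insertion test on the reference device. Define

$$\chi=\mathbb E\Big[2^m\sum_zq(z)^2-1\Big],$$

where the average is over circuits.

**Lemma.** *Let $\epsilon\to0$, with $x\ge1$ and $\epsilon x\to0$. Uniformly over even $m$ with $\epsilon m^2\ge x$, and over all choices of folds and insertions,*

$$\chi\le(1+o(1))\,e^{-(1-o(1))x}.$$

The proof uses the Pauli chain of [22] and the subset representation of [17, 23].

### 1. Transfer matrix

Consider the vector with entries $\mathbb E[\operatorname{tr}(\rho P)^2]$, indexed by Pauli strings $P$. A layer with pairing $\pi$ multiplies it by $D_\pi\Pi_\pi$, where:

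- $\Pi_\pi$ is the orthogonal projection that averages over the 15 non-identity Paulis on each pair. This is the second-moment action of independent Haar gates.
- $D_\pi$ is diagonal. It has a factor $(1-16\epsilon/15)^2$ for each pair on which $P$ is nontrivial.

These matrices commute, so $M_\epsilon=\mathbb E_\pi D_\pi\Pi_\pi$ is positive semidefinite. The identity string is an invariant coordinate.

Let $v$ be the indicator of the non-identity strings in $\{I,Z\}^m$. By Parseval's identity, the value of $\chi$ after $t$ layers with only the gate noise is

$$\chi_t(\epsilon)=\langle v,M_\epsilon^tv\rangle.$$

All matrix entries are nonnegative. Inserted Paulis change only signs, which are squared away. Folding a gate strengthens its depolarizing noise, and any further Pauli noise multiplies entries by numbers in $[0,1]$. Therefore $\chi\le\chi_m(\epsilon')$ for every $\epsilon'\le\epsilon$.

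We take $\epsilon'=x/m^2$. Then $m\to\infty$ and $\epsilon'm\le\sqrt{\epsilon x}\to0$.

### 2. The noiseless chain

For $S\subseteq[m]$, let $f_S(P)=2^{-|S|}$ if $\operatorname{supp}P\subseteq S$, and let $f_S(P)=0$ otherwise. These vectors form a basis of the space $\mathcal V$ of functions of the support. The range of $M_0$ lies in $\mathcal V$.

Suppose $S$ contains exactly one qubit of a pair. Averaging on that pair turns $f_S$ into $\frac25(f_{S^+}+f_{S^-})$, where $S^+$ contains both qubits and $S^-$ contains neither. Pairs not split by $S$ have no effect. Hence

$$M_0f_S=\sum_{S'}\mathcal T(S,S')f_{S'}$$

for a nonnegative matrix $\mathcal T$.

Let $Y$ be the number of split pairs and let $\kappa=\min(|S|,m-|S|)$. For $0\le y\le1$,

$$\mathbb E\,y^Y\le\Big(\frac{1+y}2\Big)^{\kappa/2}. \tag{C1}$$

To prove this, reveal the partners of unmatched qubits on the smaller side one at a time. There are at least $\kappa/2$ such steps. The larger side always has at least as many unmatched qubits as the smaller side. Each step therefore splits a pair with conditional probability at least $1/2$.

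*Spectral gap.* Row $S$ of $\mathcal T$ sums to $\mathbb E(4/5)^Y$. By (C1), this is at most $\omega:=\sqrt{9/10}$ unless $S$ is $\emptyset$ or $[m]$. The vectors $f_\emptyset$ and $f_{[m]}$ are fixed by $M_0$. On the quotient of $\mathcal V$ by their span, all eigenvalues are thus at most $\omega$.

Let $u$ be the unit vector that is constant on non-identity strings and zero on the identity. Since $M_0$ is symmetric, on non-identity strings we have

$$I-M_0\ge(1-\omega)(I-uu^{\mathsf T}). \tag{C2}$$

*Convergence in $o(m)$ layers.* The orthogonal projection of $v+f_\emptyset$ onto $\mathcal V$ is

$$3^{-|\operatorname{supp}P|}=(2/3)^m\sum_Sf_S(P).$$

Its inner product with every $f_S$ is one. For $t\ge1$ it follows that

$$1+\chi_t(0)=(2/3)^m\sum_S(\mathcal T^t\mathbf 1)(S). \tag{C3}$$

For $1\le w\le2$, put $y(w)=\frac25(w+1/w)\le1$. The matrix $\mathcal T$ multiplies each of the functions $w^{-|S|}$ and $w^{-(m-|S|)}$ pointwise by $\mathbb E\,y(w)^Y$. Their sum lies between $w^{-\kappa}$ and $2w^{-\kappa}$. By (C1),

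$$\mathcal Tw^{-\kappa}\le2F(w)^{-\kappa},\qquad F(w)=w\sqrt{\frac2{1+y(w)}}.$$

The function $F$ is continuous and increasing, with $F(2)=2$ and $F(w)>w$ on $[1,2)$. Its iterates $w_t$, starting from $w_0=1$, therefore increase to $2$. We obtain $\mathcal T^t\mathbf 1\le2^tw_t^{-\kappa}$, and (C3) gives

$$1+\chi_t(0)\le2^{t+1}\Big[\tfrac23\big(1+w_t^{-1}\big)\Big]^m.$$

At $t=\lceil\sqrt m\rceil$ the right side is $e^{o(m)}$.

The stationary part of $\chi_t(0)$ is $\langle v,u\rangle^2=(2^m-1)^2/(4^m-1)\le1$. By (C2), the remainder shrinks by a factor $\omega$ per layer. Hence there is a depth $t_0=o(m)$ with

$$\chi_{t_0}(0)\le1+o(1). \tag{C4}$$

### 3. Adding noise

Restrict to non-identity strings and write

$$I-M_{\epsilon'}=(I-M_0)+R,\qquad R=\mathbb E_\pi\Pi_\pi(I-D_\pi).$$

Then $0\le R\le2\epsilon'm\,I$. Since $\Pi_\pi u=u$,

$$\langle u,Ru\rangle\ge1-\Big[\tfrac1{16}+\tfrac{15}{16}\big(1-\tfrac{16}{15}\epsilon'\big)^2\Big]^{m/2}=\epsilon'm-O((\epsilon'm)^2).$$

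Take a unit vector whose component orthogonal to $u$ has norm $s$. By (C2), the quadratic form of $I-M_{\epsilon'}$ on it is at least

$$(1-\omega)s^2+(1-s^2)\langle u,Ru\rangle-4s\epsilon'm\ \ge\ \epsilon'm-O((\epsilon'm)^2).$$

Thus $\|M_{\epsilon'}\|\le e^{-(1-o(1))\epsilon'm}$ on non-identity strings. Positivity of $M_{\epsilon'}$, monotonicity in the noise, and (C4) now give

$$\chi\le\chi_m(\epsilon')\le\|M_{\epsilon'}\|^{m-t_0}\chi_{t_0}(0)\le(1+o(1))e^{-(1-o(1))x}.\qquad∎$$

## Appendix D: Proof of Theorem 2

### 1. Ideal heavy outputs

For $z\ne z'$, the difference $p(z)-p(z')$ is a real-analytic function of the gates. It is not identically zero, because some choice of gates outputs $z$ with certainty. Almost surely, then, there are no ties, and the heavy set is the most probable half of the bitstrings.

We bound its mass using one gate of the last layer, following an idea of [24]. Group the bitstrings by the $m-2$ bits that this gate does not touch. The mass of each group is independent of the gate. The four relative probabilities within a group are uniform on the simplex, and the largest two have means $25/48$ and $13/48$.

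Selecting these two from each group gives a set containing half of all bitstrings. The mean ideal heavy output probability is therefore at least

$$\frac{25}{48}+\frac{13}{48}=\frac{19}{24}. \tag{D1}$$

### 2. Upper bounds

By Cauchy–Schwarz, the mean total variation distance from $q$ to the uniform distribution is at most $\sqrt\chi/2$. The mean heavy output probability of a shot thus differs from $1/2$ by at most $\sqrt\chi/2$.

Consider a linear estimate whose coefficients sum to one and have absolute sum $\Gamma$. Its mean can exceed $2/3$ only if $\chi>1/(3\Gamma)^2$ for one of its circuit variants. By the Lemma, this requires

$$\epsilon m^2\le2\ln(3\Gamma)+o(1).$$

Without mitigation, $\Gamma=1$. The five Richardson coefficients are $(315,-420,378,-180,35)/128$. They give $\Gamma=83/8$ and $\sqrt{2\ln(3\Gamma)}<2.63$. This proves (i).

For (ii), condition on the circuits and on all folds and insertions. The shots are then independent. Each has relative entropy at most $2^m\sum_zq(z)^2-1$ with respect to uniform bits. The relative entropy between the full record and its uniform-outcome counterpart is therefore at most $N\chi_{\max}$, where $\chi_{\max}$ is the largest $\chi$ among the variants used.

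An informative test requires total variation distance at least $1/3$. By Pinsker's inequality, $N\chi_{\max}\ge2/9$. If $\epsilon m^2\ge(1+\gamma)\ln N$ for a fixed $\gamma>0$, the Lemma gives $N\chi_{\max}\to0$. This proves (ii).

### 3. Lower bounds

Draw $n_c=\lceil\ln N\rceil$ circuits and run each until one shot is accepted. If $\eta\le1/10$, the resulting bitstrings are independently heavy with probability at least

$$\frac9{10}\cdot\frac{19}{24}>0.71,$$

by Theorem 1 and (D1). Since $n_c\to\infty$, condition (1) holds with probability $1-o(1)$. It remains to choose the parameters and count the shots.

For (iii), take the largest even $m$ with

$$\xi=\epsilon m^2/2\le\ln N-\sqrt{\ln N}.$$

Then $L\to\infty$ and $L\le2\epsilon^{-1/12}$. Choose a power of two $T\in[L\ln L,\,2L\ln L)$. Using $\epsilon m=\sqrt{\epsilon L}$,

$$\epsilon mT^5\log^2m=O\big(\epsilon^{1/2}L^{11/2}\log^7(1/\epsilon)\big)=O\big(\epsilon^{1/24}\log^7(1/\epsilon)\big)\to0.$$

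Also $T^2\log^2m=O(\epsilon^{-1/6}\log^4(1/\epsilon))=o(m)$. So (2) holds, and $\eta=O(1/\ln L)\to0$.

By Theorem 1(a), the expected number of shots is at most $n_ce^{\xi+o(1)}=o(N)$. This remains $o(N)$ after multiplication by $T$. By Markov's inequality, the budget is respected with probability $1-o(1)$.

For (iv), choose a power of two $T\in[c_1L,\,2c_1L)$, where the constant $c_1\ge c_0$ is large enough that $\eta\le1/10$. Theorem 1(b) gives acceptance probability at least $e^{-c_2L^2}$ for a constant $c_2$. Take the largest even $m$ with $c_2L^2\le\frac12\ln N$.

Conditions (2) hold as above, and the expected number of shots is at most $n_c\sqrt N=o(N)$. Finally,

$$m=\sqrt{L/\epsilon}=\Theta\big((\ln N)^{1/4}/\sqrt\epsilon\big),$$

and the number of extra qubits is $O(\log T)=O(\log\log N)$. ∎
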